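\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\ind}{{\operatorname{ind}}}
\newcommand{\sgn}{{\operatorname{sgn}}}
\newcommand{\rk}{{\operatorname{rk}}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\Aut}{{\operatorname{Aut}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{abschnitt}[thm]{}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Idempotents and isomorphisms of Iwahori--Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


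\begin{abstract} We study the isomorphism problem for the one-parameter
Iwahori--Hecke algebra $H$ over $\Z[v,v^{-1}]$ of a Coxeter system of
finite rank. We show that $H$, together with its standard anti-involution,
always determines the Coxeter system. Without the anti-involution this is
false in general, but $H$ still determines the growth series, and it
determines the Coxeter system if the latter is finite, irreducible affine or
even. The proofs compare the positivity of the trace of an idempotent with
its dependence on $v$. The same method shows, for arbitrary positive
weights, that $\C\otimes H$ has no non-trivial idempotents and no non-scalar
units of finite order.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $(W,S)$ be a Coxeter system with $S$ finite, and let $H$ be its
Iwahori--Hecke algebra over $A=\Z[v,v^{-1}]$. For $v=1$ we recover the
integral group ring $\Z[W]$. So the classical problems about group rings
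make sense for $H$: what are its idempotents, what are its units of finite
order, and does it determine the object from which it was built? The last
question is the \emph{isomorphism problem} for $H$. The group $W$ does not
determine $(W,S)$, as the types $I_2(6)$ and $A_2\times A_1$ show. Extending
scalars also loses information: for finite $W$, the algebra
$\C(v)\otimes_A H$ is isomorphic to the group algebra of $W$ over $\C(v)$;
see Lusztig \cite{Lu81}.

The closest earlier results that we know of keep $W$ fixed.
Bleher--Geck--Kimmerle \cite{BGK} studied the automorphisms of $H$ and of
$\Z[W]$ for finite $W$. For affine Weyl groups, Xi \cite{Xi} and Shoji--Xi
\cite{ShXi} studied when different numerical values of the parameter give
isomorphic algebras.

In this paper we let $(W,S)$ vary. We solve the isomorphism problem
completely for $H$ as an algebra with anti-involution
$T_w\mapsto T_{w^{-1}}$: this structure determines $(W,S)$, and we find all
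its automorphisms (Theorem~\ref{thmstar}). Then we consider arbitrary
$A$-algebra isomorphisms. We show that they preserve the growth series
(Theorem~\ref{thmgrowth}), and that $H$ alone determines $(W,S)$ among all
Coxeter systems if $(W,S)$ is even (for example, right-angled), finite or
irreducible affine (Theorems~\ref{thmeven}, \ref{thmfin} and~\ref{thmaff}).
The questions on idempotents and units are answered in Section~2, for every
$(W,S)$, every positive weight function and complex coefficients.

The method is as follows. The trace of an idempotent is positive at every
positive real value of $v$; this goes back to Kaplansky \cite{Kap}. If the
trace is also a Laurent polynomial, or has a known denominator, then very few
possibilities remain. Positivity and integrality of the trace were combined
by Rouquier \cite{Rou}, and for unequal parameters by Geck \cite{Geck}, to
prove that the idempotents attached to left cells of a finite Coxeter group
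are primitive. We do not need cells. Instead we use the Hilbert space on
which $H$ acts at real parameters, as in Dymara \cite{Dy}.

We should say what is not achieved. The problems treated here are Hecke
algebra versions of classical ones; we do not claim to prove a named
conjecture. Without the anti-involution, the isomorphism problem is solved
only for the three classes above. It has a negative answer for some other
Coxeter systems (Example~\ref{extwist}), and we do not classify the
exceptions. Our results on isomorphisms require equal parameters.

Section~3 deals with the solutions of the quadratic relation in $H$. In
Section~4 we show that, after a simple normalisation, an isomorphism
preserves the trace on all finite parabolic subalgebras. The applications
follow in Sections~5 and~6.

\section{Traces of idempotents} \label{sec:idem}

Let $l$ be the length function of $W$, and let $m_{st}$ be the order of $st$
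for $s,t\in S$. In this section $L\colon W\to\Z$ is any weight function, in
the sense of \cite{Lu03}, with $L(s)>0$ for all $s\in S$.

\begin{abschnitt} {\bf The algebra $H$.} \label{defH}
As an $A$-algebra, $H$ is generated by elements $T_s$ ($s\in S$), subject to
the braid relations and to
\[ (T_s-v^{L(s)})(T_s+v^{-L(s)})=0.\]
It has the standard $A$-basis $\{T_w\mid w\in W\}$. Let $h\mapsto h^*$ be the
$A$-linear anti-involution with $T_w^*=T_{w^{-1}}$. Let $\tau\colon H\to A$
be the coefficient of $T_1$. Then $\tau$ is a trace and
\[ \tau(T_xT_{y^{-1}})=\delta_{xy}\qquad (x,y\in W);\]
see \cite[Chap.~10]{Lu03}. For a square matrix $e=(e_{ij})$ we write
$\tau(e)=\sum_i\tau(e_{ii})$, and similarly for other traces. There are two
distinguished algebra homomorphisms $H\to A$, given by
\[ \ind(T_s)=v^{L(s)},\qquad \sgn(T_s)=-v^{-L(s)}.\]
We set $H_\C=\C\otimes_\Z H$. For $I\subseteq S$, the elements $T_w$
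($w\in W_I$) span the Iwahori--Hecke algebra $H_I$ of the parabolic subgroup
$W_I$. We call $I$ \emph{spherical} if $W_I$ is finite.
\end{abschnitt}

\begin{abschnitt} {\bf Real parameters.} \label{real}
For a real number $\nu>0$, let $H_\nu$ be the $\C$-algebra obtained from $H$
by $v\mapsto\nu$. A subscript $\nu$ will also indicate the specialisation of
an element or a map. We extend $*$ to $H_\nu$ conjugate-linearly. Let
$\ell^2(W)$ be the Hilbert space with orthonormal basis $\{T_w\}$. If
$l(sw)>l(w)$, then left multiplication by $T_s$ preserves the plane spanned
by $T_w,T_{sw}$, and it acts there by a real symmetric matrix independent of
$w$. So it defines a bounded self-adjoint operator. The same holds for right
multiplication.

Let $\cA_\nu$ be the $C^*$-algebra generated by the left multiplications. It
contains $H_\nu$ as a dense $*$-subalgebra, and
$\tau_\nu(h)=\langle hT_1,T_1\rangle$ is a positive trace on $\cA_\nu$. This
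trace is faithful: if $hT_1=0$, then $hT_w=0$ for all $w$, because $h$
commutes with the right multiplications.

We shall often use that a Laurent polynomial which is bounded on the
positive real axis is constant.
\end{abschnitt}

\begin{lem}[Kaplansky \cite{Kap}] \label{lemkap}
Let $\varphi$ be a positive trace on a unital $C^*$-algebra $\cA$, and let
$e\in M_n(\cA)$ be an idempotent. Then $0\leq\varphi(e)\leq n\varphi(1)$. If
$\varphi$ is faithful and $e\neq0$, then $\varphi(e)>0$.
\end{lem}

\begin{proof} The element $p=ee^*\bigl(1+(e-e^*)(e^*-e)\bigr)^{-1}$ is a
self-adjoint idempotent with $ep=p$ and $pe=e$. Hence
$\varphi(e)=\varphi(p)=\varphi(p^*p)\geq0$, and $p\neq0$ if $e\neq0$. For the
upper bound, consider $1-e$.
\end{proof}

For extreme values of $\nu$, almost all of the trace is carried by a single
one-dimensional representation. The square-summable eigenvectors in the
following proof are familiar from \cite{Dy}.

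\begin{lem} \label{lemlim}
For idempotents $e\in M_n(H_\nu)$ we have
\begin{alignat*}{2}
\tau_\nu(e)&=\rk\,\sgn_\nu(e)+O(\nu^{-2})&&\qquad (\nu\to\infty),\\
\tau_\nu(e)&=\rk\,\ind_\nu(e)+O(\nu^{2})&&\qquad (\nu\to0),
\end{alignat*}
where the implied constants depend only on $n$ and $|S|$.
\end{lem}

\begin{proof} Let $\lambda=\sgn_\nu$ in the first case and
$\lambda=\ind_\nu$ in the second. Set
\[ \xi=\sum_{w\in W}\lambda(T_w)\,T_w,\qquad
N=\sum_{w\in W}\lambda(T_w)^2.\]
There are at most $|S|^k$ elements of length $k$. So $N=1+O(\nu^{-2})$ in
the first case and $N=1+O(\nu^2)$ in the second. In particular, we may assume
that $\xi\in\ell^2(W)$.

If $l(sw)>l(w)$, the quadratic relation shows that $T_w+\lambda(T_s)T_{sw}$
is an eigenvector of $T_s$ with eigenvalue $\lambda(T_s)$. Hence
$h\xi=\lambda(h)\xi$ for $h\in H_\nu$, and $\lambda$ extends to $\cA_\nu$.
Write $T_1=N^{-1}\xi+\eta$, where $\eta$ is orthogonal to $\xi$. The line
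$\C\xi$ and its orthogonal complement are both stable under $\cA_\nu$, so
\[ \tau_\nu(h)=N^{-1}\lambda(h)+\varphi(h),\qquad\mbox{where}\quad
\varphi(h)=\langle h\eta,\eta\rangle.\]
The functional $\varphi$ is positive, and it is a trace because $\tau_\nu$
and $\lambda$ are. We have $\varphi(1)=1-N^{-1}$. With
$r=\rk\,\lambda(e)$ we obtain
\[ \tau_\nu(e)-r=\varphi(e)-r(1-N^{-1}).\]
By Lemma~\ref{lemkap}, both terms on the right lie between $0$ and
$n(1-N^{-1})$.
\end{proof}

\begin{thm} \label{thmidem}
Let $e\in M_n(H_\C)$ be an idempotent. Then
\[ \tau(e)=\rk\,\sgn(e)=\rk\,\ind(e),\]
and this integer is positive unless $e=0$.
\end{thm}

\begin{proof} By Lemma~\ref{lemkap}, the Laurent polynomial $\tau(e)$ takes
values in $[0,n]$ on the positive real axis. So it is constant. The rank of
an idempotent matrix over $\C[v,v^{-1}]$ is its trace, and is therefore
unchanged by specialisation. Now Lemma~\ref{lemlim} gives the two equalities.
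If $\tau(e)=0$, then $e_\nu=0$ for all $\nu>0$ by Lemma~\ref{lemkap}, and so
$e=0$.
\end{proof}

\begin{cor} \label{corunits} The following hold for all $W,L$.
\begin{itemize}
\item[(a)] The only idempotents of $H_\C$ are $0$ and $1$.
\item[(b)] The homomorphism
$\sgn\colon\GL_n(H_\C)\to\GL_n(\C[v,v^{-1}])$ has torsion-free kernel. In
particular, every unit of finite order in $H_\C$ is a scalar root of unity.
\item[(c)] The subgroup of $H^\times$ generated by the $T_s$ is torsion-free.
\end{itemize}
\end{cor}

\begin{proof} (a) One of $\sgn(e)$, $\sgn(1-e)$ is zero.

(b) Let $g^k=1$ and $\sgn(g)=1$. The idempotent
$e=\frac1k(1+g+\cdots+g^{k-1})$ satisfies $\sgn(1-e)=0$. Hence $e=1$, and
$g=ge=e=1$. If $n=1$ and $g$ is any unit of finite order, apply this to
$\sgn(g)^{-1}g$.

(c) An element of finite order is a scalar by (b), and its image under
$\ind$ is a power of $v$.
\end{proof}

\begin{rem} \label{remidem} For $H$ itself, (a) also follows from the
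corresponding fact for $\Z[W]$. This argument does not work for $H_\C$,
since $\C[W]$ has non-trivial idempotents whenever $S\neq\varnothing$. Note
also that an idempotent appears as soon as some $v^{L(s)}+v^{-L(s)}$ is
inverted, or some weight is allowed to be zero.
\end{rem}

We shall need one classical fact about the case $\nu=1$.

\begin{lem}[Berman, Higman; see \cite{Hig}, \cite{Pass}] \label{lemBH}
Let $u\in\Z[W]$ be a unit of finite order with $u\neq\pm1$. Then
$\tau_1(u)=0$.
\end{lem}

\begin{proof} In $\C[W]$, write $u=\sum_\zeta\zeta e_\zeta$, where the
$\zeta$ are distinct roots of unity and the $e_\zeta$ are non-zero
orthogonal idempotents with sum $1$. By Lemma~\ref{lemkap}, the integer
$\tau_1(u)$ is a convex combination of the $\zeta$ with positive
coefficients. If it is non-zero, then only one $\zeta$ occurs and $u=\pm1$.
\end{proof}

\section{The quadratic relation} \label{sec:quad}

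From now on we assume that $L=l$, and we set $c=v-v^{-1}$. We fix a second
Coxeter system $(W',S')$ with $S'$ finite, and mark the objects attached to
it with a prime. All isomorphisms of Iwahori--Hecke algebras are understood
to be $A$-linear.

\begin{defn} \label{defquad} An element $h\in H$ is \emph{quadratic} if
$h^2=1+ch$. In this case $h^\sharp=c-h=-h^{-1}$ is also quadratic. The scalar
quadratic elements are $v$ and $-v^{-1}$.
\end{defn}

\begin{prop} \label{propquad}
Let $h\in H$ be quadratic and not a scalar. Then exactly one of the elements
$g\in\{h,h^\sharp\}$ satisfies
\[ \tau(g)=0,\qquad \ind(g)=v,\qquad \sgn(g)=-v^{-1}.\]
In particular, a quadratic element $h$ with $\ind(h)=\sgn(h)$ is a scalar.
\end{prop}

\begin{proof} Since $\sgn(h)\in\{v,-v^{-1}\}$, exactly one
$g\in\{h,h^\sharp\}$ has $\sgn(g)=-v^{-1}$. For every $\nu>0$, the element
\[ p_\nu=\frac{g_\nu+\nu^{-1}}{\nu+\nu^{-1}}\in H_\nu \]
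is an idempotent with $\sgn_\nu(p_\nu)=0$. We have
$\ind_\nu(p_\nu)=\epsilon$, where $\epsilon=1$ if $\ind(g)=v$ and
$\epsilon=0$ if $\ind(g)=-v^{-1}$.

Let $f=\tau(g)+v^{-1}\in A$, so that
$f(\nu)=(\nu+\nu^{-1})\tau_\nu(p_\nu)$. By Lemma~\ref{lemlim}, we have
$f(\nu)=O(\nu^{-1})$ as $\nu\to\infty$, and $\nu f(\nu)\to\epsilon$ as
$\nu\to0$. Hence $f=\epsilon v^{-1}$. If $\epsilon=0$, then $p_\nu=0$ for all
$\nu$ by Lemma~\ref{lemkap}, and $g$ is a scalar. So $\epsilon=1$ and
$\tau(g)=0$.
\end{proof}

The next argument is the one used by Higman \cite{Hig} for units of integral
group rings.

\begin{cor} \label{corself}
The non-scalar quadratic elements $h\in H$ with $h^*=h$ are precisely the
elements $T_s$ and $T_s^\sharp$, where $s\in S$.
\end{cor}

\begin{proof} Replacing $h$ by $h^\sharp$ if necessary, we may assume that
$\tau(h)=0$ and $\ind(h)=v$. Write $h=\sum_wh_wT_w$ with $h_w\in A$. Then
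\[ \sum_w h_w^2=\tau(h^*h)=\tau(1+ch)=1.\]
So each $h_w$ is bounded on the positive real axis, hence is an integer. It
follows that $h=\pm T_w$ for some $w$. Finally, $\ind(h)=v$ shows that the
sign is $+$ and that $l(w)=1$.
\end{proof}

\begin{lem} \label{lembraid}
Let $s,t\in S$ with $2<m_{st}<\infty$. Then $T_s$ and $T_t^\sharp$ do not
satisfy the braid relation of length $m_{st}$.
\end{lem}

\begin{proof} Let $m=m_{st}$. If $m$ is odd, then applying $\ind$ to the
relation would give $v=-v^{-1}$. Now let $m=2k$ and $y=2+2\cos(2\pi/m)$.
Consider the matrices
\[ M_s=\begin{pmatrix}-v^{-1}&0\\1&v\end{pmatrix},\qquad
M_t=\begin{pmatrix}v&y\\0&-v^{-1}\end{pmatrix}.\]
They satisfy the quadratic relation and do not commute. The product $M_sM_t$
has determinant $1$ and trace $2\cos(2\pi/m)$, so
$(M_sM_t)^k=-1=(M_tM_s)^k$. Thus we have a representation of $H_{\{s,t\}}$
over $\R(v)$.

In this representation $T_sT_t^\sharp$ acts by a matrix $X$ with determinant
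$1$ and trace $c^2-y+2$. The trace is not constant, so the eigenvalues of $X$
are not roots of unity. Hence $X^k$ has distinct eigenvalues, and $X$ is a
polynomial in $X^k$. The braid relation would say that $X^k=M_s^{-1}X^kM_s$.
Then $M_s$ would commute with $X$, and hence with $M_t$. This is a
contradiction.
\end{proof}

\begin{abschnitt} {\bf Sign automorphisms.} \label{signs}
Let $\Gamma$ be the graph with vertex set $S$ in which $s,t$ are joined if
$2<m_{st}<\infty$. Let $J\subseteq S$ be a union of connected components of
$\Gamma$. Then there is an involutive automorphism $\theta_J$ of $H$ such
that
\[ \theta_J(T_s)=T_s^\sharp\quad(s\in J),\qquad
\theta_J(T_s)=T_s\quad(s\notin J).\]
Indeed, a braid relation is preserved when both generators are replaced by
their negative inverses, and a commutation relation is preserved when one of
them is. We call $\theta_J$ a \emph{sign automorphism}. It commutes with $*$.
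By Lemma~\ref{lembraid}, the above formulas do not define a homomorphism for
any other subset $J$.
\end{abschnitt}

\begin{thm} \label{thmstar}
Let $\alpha\colon H\to H'$ be an isomorphism which commutes with $*$. Then
there are an isomorphism of Coxeter systems $\pi\colon(W,S)\to(W',S')$ and a
sign automorphism $\theta$ of $H$ such that
\[ \alpha(\theta(T_w))=T'_{\pi(w)}\qquad\mbox{for all $w\in W$}.\]
In particular, the automorphism group of $(H,*)$ is
$(\Z/2\Z)^d\rtimes\Aut(W,S)$, where $d$ is the number of connected components
of $\Gamma$.
\end{thm}

\begin{proof} By Corollary~\ref{corself}, for each $s\in S$ there is some
$\pi(s)\in S'$ such that $\alpha(T_s)$ is $T'_{\pi(s)}$ or
$(T'_{\pi(s)})^\sharp$. Setting $v=1$, we obtain a ring isomorphism
$\Z[W]\to\Z[W']$ with $s\mapsto\pm\pi(s)$. So $\pi$ extends to a group
homomorphism $W\to W'$ such that the elements $\pi(w)$ form a basis of
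$\Z[W']$. Thus $\pi$ is a group isomorphism. No proper subset of $S'$
generates $W'$, so $\pi(S)=S'$.

Identify $H'$ with $H$ by means of $\pi$. Then $\alpha$ sends each $T_s$ to
$T_s$ or $T_s^\sharp$. By (\ref{signs}), it is a sign automorphism.
\end{proof}

\begin{exmp} \label{extwist} The hypothesis on $*$ cannot be omitted. We use
the example of M\"uhlherr \cite{Mu}; see also the diagram twists in
\cite{BMMN}. Let $S=\{s_1,s_2,s_3,s_4\}$, where $m_{s_is_{i+1}}=3$ and all
other pairs have order $\infty$. Conjugation by
$\Delta=T_{s_2}T_{s_3}T_{s_2}$ exchanges $T_{s_2}$ and $T_{s_3}$. Let us
replace the generator $T_{s_4}$ by $\Delta T_{s_4}\Delta^{-1}$. The braid
relation between $T_{s_3}$ and $T_{s_4}$ then becomes a braid relation between
$T_{s_2}$ and the new generator. So $H$ is also the Iwahori--Hecke algebra of
a Coxeter system whose edges with label $3$ form a star instead of a path.
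\end{exmp}

\section{Isomorphisms and the trace form} \label{sec:trace}

We now drop all assumptions concerning $*$. The following lemma shows that a
positive trace with values in $A$ is very rigid.

\begin{lem} \label{lemrigid}
Let $\sigma\colon H\to A$ be an $A$-linear trace such that $\sigma(1)=1$ and
$\sigma_\nu(h^*h)\geq0$ for all $\nu>0$ and $h\in H_\nu$. Let $k\geq2$, and
assume that $\sigma(T_w)=0$ whenever $0<l(w)<k$. Then the following hold.
\begin{itemize}
\item[(a)] We have $\sigma(T_xT_{x^{-1}})=1$ if $2l(x)\leq k+1$.
\item[(b)] If $l(w)=k$, then $\sigma(T_w)$ is a constant.
\end{itemize}
\end{lem}

\begin{proof} By assumption, $\sigma$ and $\tau$ agree on the span of the
$T_w$ with $l(w)<k$.

(a) We use induction on $l(x)$, the case $x=1$ being clear. Write $x=ys$ with
$s\in S$ and $l(y)=l(x)-1$. Then
\[ T_xT_{x^{-1}}=T_yT_{y^{-1}}+c\,T_yT_sT_{y^{-1}}.\]
The element $T_sT_{y^{-1}}T_y$ is a combination of basis elements of length
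less than $k$. This is clear if $y=1$. Otherwise, the quadratic relation shows
that $T_{y^{-1}}T_y$ only involves lengths at most $2l(y)-1$, and we have
$2l(y)\leq k-1$. Consequently,
\[ \sigma(T_yT_sT_{y^{-1}})=\sigma(T_sT_{y^{-1}}T_y)
=\tau(T_sT_{y^{-1}}T_y)=\tau(T_xT_{y^{-1}})=0.\]

(b) Write $T_w=T_xT_y$ with $l(x)=\lceil k/2\rceil$ and
$l(y)=\lfloor k/2\rfloor$. By (a) and the Cauchy--Schwarz inequality,
\[ |\sigma_\nu(T_w)|^2\leq
\sigma_\nu(T_xT_{x^{-1}})\,\sigma_\nu(T_{y^{-1}}T_y)=1\]
for all $\nu>0$. So the Laurent polynomial $\sigma(T_w)$ is constant.
\end{proof}

\begin{defn} \label{defnorm} An isomorphism $\alpha\colon H\to H'$ is
\emph{normalised} if $\ind'\circ\alpha=\ind$, $\sgn'\circ\alpha=\sgn$, and
$\tau'(\alpha(h))=\tau(h)$ whenever $h\in H_I$ for a spherical subset
$I\subseteq S$.
\end{defn}

\begin{thm} \label{thmnorm}
Let $\alpha\colon H\to H'$ be any isomorphism. Then $\alpha\circ\theta$ is
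normalised for some sign automorphism $\theta$ of $H$.
\end{thm}

\begin{proof} Let $\sigma=\tau'\circ\alpha$. We begin with two observations
about a spherical subset $I$. First, $(H_I)_\nu$ is a finite-dimensional
$C^*$-algebra. Its non-zero idempotents are mapped by $\alpha_\nu$ to non-zero
idempotents of $H'_\nu$, and these have positive trace by
Lemma~\ref{lemkap}. The spectral theorem now shows that
\begin{equation*}
\mbox{$\sigma_\nu$ is a faithful positive trace on $(H_I)_\nu$ for all
$\nu>0$}.\tag{1}
\end{equation*}
Second, if $1\neq w\in W_I$, then $\alpha_1(w)\in\Z[W']$ is a unit of finite
order different from $\pm1$. By Lemma~\ref{lemBH},
\begin{equation*}
\sigma_1(w)=0\qquad\mbox{for all $1\neq w\in W_I$}.\tag{2}
\end{equation*}

Apply Proposition~\ref{propquad} to $\alpha(T_s)$. It shows that exactly one
of $\sigma(T_s)$ and $\sigma(T_s^\sharp)$ is zero; the other one equals $c$.
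Let $J=\{s\in S\mid\sigma(T_s^\sharp)=0\}$. We claim that $J$ is a union of
connected components of $\Gamma$. Suppose that $s\notin J$, $t\in J$ and
$2<m<\infty$, where $m=m_{st}$. If $m$ is odd, then $T_s,T_t$ are conjugate in
$H$ and so $\sigma(T_s)=\sigma(T_t)$, a contradiction. So $m$ is even.

Let $\widetilde H$ be the Iwahori--Hecke algebra of the infinite dihedral
group $\widetilde W$ with generators $s,t$. There is a homomorphism
$\widetilde H\to H_{\{s,t\}}$, compatible with $*$, which sends the two
generators to $U_s=T_s$ and $U_t=T_t^\sharp$. Denote by $U_w$ the image of the
basis element labelled by $w\in\widetilde W$. By (1), the pull-back of
$\sigma$ is a positive trace on each $\widetilde H_\nu$, and it vanishes on
the two generators.

For $v=1$, the element $U_w$ is, up to sign, the image of $w$ in
$W_{\{s,t\}}$. This image is non-trivial if $0<l(w)<2m$. So (2),
Lemma~\ref{lemrigid}(b) and induction on the length show that
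$\sigma(U_w)=0$ for $0<l(w)<2m$. Let $x=st\cdots t$ and $y=ts\cdots s$ be the
two elements of length $m$. We apply Lemma~\ref{lemrigid} with $k=2m$. Part
(a) gives $\sigma(U_xU_x^*)=\sigma(U_yU_y^*)=1$. Part (b) shows that the
values of $\sigma$ on
\[ U_xU_y^*=(U_sU_t)^m\qquad\mbox{and}\qquad U_yU_x^*=(U_tU_s)^m\]
are constant. Both elements specialise to $1$ for $v=1$, so both constants
equal $1$. Hence
\[ \sigma\bigl((U_x-U_y)(U_x-U_y)^*\bigr)=0.\]
By (1) we get $U_x=U_y$, contrary to Lemma~\ref{lembraid}. This proves the
claim.

Replacing $\alpha$ by $\alpha\circ\theta_J$, we may now assume that
$\sigma(T_s)=0$ for all $s\in S$. By Proposition~\ref{propquad}, we then have
$\ind'\circ\alpha=\ind$ and $\sgn'\circ\alpha=\sgn$. Finally, let $I$ be
spherical. Using (1), (2) and Lemma~\ref{lemrigid}(b) for $H_I$, we see by
induction on $l(w)$ that $\sigma(T_w)=0$ for all $1\neq w\in W_I$.
\end{proof}

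\section{Growth series and even Coxeter systems} \label{sec:growth}

For $I\subseteq S$, let $P_I(X)=\sum_{w\in W_I}X^{l(w)}$. Then $P=P_S$ is the
\emph{growth series} of $(W,S)$. We first recall how it arises as an Euler
characteristic. This description is due to Dymara \cite{Dy}; we include the
argument in the algebraic form that we need.

\begin{abschnitt} {\bf A resolution of $\ind$.} \label{resol}
Let $K=\Q(v)$ and $H_K=K\otimes_AH$. For spherical $I$, the element
\[ e_I=\frac1{P_I(v^2)}\sum_{w\in W_I}v^{l(w)}T_w\]
is an idempotent with $\tau(e_I)=1/P_I(v^2)$ and $T_we_I=v^{l(w)}e_I$ for
$w\in W_I$. The element $b(wW_I)=v^{-l(w)}T_we_I$ only depends on the coset
$wW_I$, and these elements form a $K$-basis of $H_Ke_I$. If $I\subseteq J$
are spherical, then $b(wW_I)e_J=b(wW_J)$. Set
\[ C_k=\bigoplus_{I_0\subsetneq\cdots\subsetneq I_k}H_Ke_{I_0},\]
where the sum runs over the chains of spherical subsets. The face map which
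omits $I_j$ is the identity for $j>0$, and right multiplication by $e_{I_1}$
for $j=0$. In the above bases, $C_\bullet$ is the simplicial chain complex of
the poset of all cosets $wW_I$ with $I$ spherical. This is the Davis complex,
which is contractible \cite[Theorem~8.2.13]{Davis}. The augmentation
$b(wW_I)\mapsto1$ is induced by $\ind$. Hence $C_\bullet$ is a finite
resolution of the one-dimensional module $\ind$ by finitely generated
projective $H_K$-modules.

Next we check that
\begin{equation*}
\sum_{I_0\subsetneq\cdots\subsetneq I_k}\frac{(-1)^k}{P_{I_0}(X)}
=\frac1{P(X)}.\tag{$*$}
\end{equation*}
Let $D(w)$ be the right descent set of $w$; it is spherical. The quotient
$P/P_I$ is the sum of $X^{l(w)}$ over all $w$ with $D(w)\cap I=\varnothing$.
So, after multiplying the left hand side of ($*$) by $P$, the contribution of
$w$ is $X^{l(w)}$ times a difference of two Euler characteristics: that of the
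poset of all spherical subsets, minus that of the subposet of those which meet
$D(w)$. The first poset has a least element. The second is empty if $w=1$.
For $w\neq1$ it is contractible, since $I\supseteq I\cap D(w)\subseteq D(w)$.
This proves ($*$).
\end{abschnitt}

\begin{thm} \label{thmgrowth}
If $H\cong H'$, then $(W,S)$ and $(W',S')$ have the same growth series. In
particular, $|S|=|S'|$.
\end{thm}

\begin{proof} By Theorem~\ref{thmnorm}, there is a normalised isomorphism
$\alpha$. It carries $C_\bullet$ to a projective resolution of $\ind'$, with
terms that are sums of modules $H_K'\alpha(e_I)$. By Schanuel's lemma, this
resolution and $C_\bullet'$ have the same Euler characteristic in
$K_0(H_K')$. The trace $\tau'$ defines a homomorphism $K_0(H'_K)\to K$, and
$\tau'(\alpha(e_I))=\tau(e_I)$ for spherical $I$. Now (\ref{resol})($*$)
yields $1/P(v^2)=1/P'(v^2)$.
\end{proof}

\begin{abschnitt} {\bf Retractions.} \label{retr}
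A \emph{class} in $S$ is the intersection of $S$ with the conjugacy class of
a generator. If $s,t$ lie in different classes, then $m_{st}$ is even or
infinite. So for any union of classes $I$ there is a surjective homomorphism
$\rho_I\colon H\to H_I$ such that
\[ \rho_I(T_s)=T_s\quad(s\in I),\qquad
\rho_I(T_s)=-v^{-1}\quad(s\notin I).\]
Its kernel is the ideal generated by the $T_s+v^{-1}$ with $s\notin I$.
\end{abschnitt}

\begin{prop} \label{propretr}
If $H\cong H'$, then there is a bijection $\kappa$ from the classes in $S$ to
the classes in $S'$ such that $H_I\cong H'_{\kappa(I)}$ for every union of
classes $I$.
\end{prop}

\begin{proof} Let $\alpha$ be a normalised isomorphism. Let $B$ be the
Iwahori--Hecke algebra of type $A_1\times\cdots\times A_1$, with one
generator for each class in $S'$. There is a homomorphism
$\beta\colon H'\to B$ which sends $T'_{s'}$ to the generator of the class of
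$s'$. Every $A$-algebra homomorphism $H'\to A$ factors through $\beta$.

Let $s\in S$. The element $\beta(\alpha(T_s))$ is quadratic. Its images under
$\ind$ and $\sgn$ are $v$ and $-v^{-1}$. Since $*$ is the identity on $B$,
Corollary~\ref{corself} shows that it is one of the generators of $B$. Let
$\kappa(s)$ be the corresponding class. Then
\begin{equation*}
\lambda'(\alpha(T_s))=\lambda'(T'_{s'})\qquad\mbox{for all $s'\in\kappa(s)$
and all $\lambda'\colon H'\to A$},\tag{1}
\end{equation*}
where $\lambda'$ runs over the $A$-algebra homomorphisms. Two generators lie
in the same class if and only if all such homomorphisms agree on them. So (1)
shows that $\kappa(s)$ only depends on the class of $s$. It also shows that
the same construction for $\alpha^{-1}$ gives the inverse of $\kappa$.

Now let $I$ be a union of classes, $I'=\kappa(I)$ and $s\notin I$. The element
$\rho'_{I'}(\alpha(T_s))$ of $H'_{I'}$ is quadratic. By (1), both $\ind$ and
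$\sgn$ take the value $-v^{-1}$ on it. By Proposition~\ref{propquad}, it is
the scalar $-v^{-1}$. Hence
$\alpha(\ker\rho_I)\subseteq\ker\rho'_{I'}$. By symmetry we have equality,
and $\alpha$ induces the required isomorphism.
\end{proof}

Recall that $(W,S)$ is \emph{even} if $m_{st}$ is even or infinite for all
$s\neq t$.

\begin{thm} \label{thmeven}
If $(W,S)$ is even and $H\cong H'$, then $(W,S)\cong(W',S')$.
\end{thm}

\begin{proof} Each class in $S$ has only one element. We use
Proposition~\ref{propretr}, together with the fact that $H_I$ has rank $|W_I|$
over $A$. Taking $|I|=1$, we see that each class in $S'$ has only one
element. So $\kappa$ is a bijection $S\to S'$. Taking $I=\{s,t\}$, we get
$m_{st}=m'_{\kappa(s)\kappa(t)}$.
\end{proof}

\section{Finite and affine types} \label{sec:finaff}

For finite $W$, let $T$ be the set of reflections and let
$\Omega=\sum_{r\in T}r\in\Z[W]$. The next lemma shows that $\Omega$ can be
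recovered from $H$ and $\tau$.

\begin{lem} \label{lemcas}
Assume that $W$ is finite, and let $Z=\sum_{w\in W}T_wT_{w^{-1}}$. Then
$Z=|W|+cR$, where $R\in H$ specialises to $\frac12|W|\,\Omega$ for $v=1$.
\end{lem}

\begin{proof} If $l(sw)>l(w)$ and $T_wT_{w^{-1}}=1+cR_w$, then
\[ T_{sw}T_{(sw)^{-1}}=1+c\,(T_s+T_sR_wT_s).\]
By induction, $T_wT_{w^{-1}}=1+cR_w$ for all $w$, where $R_w$ specialises to
the sum of the $r\in T$ with $l(rw)<l(w)$. For fixed $r$, this inequality
holds for exactly one element of each pair $\{w,rw\}$.
\end{proof}

\begin{thm} \label{thmfin}
If $W$ is finite and $H\cong H'$, then $(W,S)\cong(W',S')$.
\end{thm}

\begin{proof} Comparing ranks, we have $|W'|=|W|$. Let $\alpha$ be a
normalised isomorphism, so that $\tau'\circ\alpha=\tau$. The element $Z$ is
$\sum_ib_ib_i^\vee$ for any pair of bases of $H$ which are dual with respect
to $\tau$. Hence $\alpha(Z)=Z'$, and Lemma~\ref{lemcas} gives
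$\alpha_1(\Omega)=\Omega'$.

Since $\ind'\circ\alpha=\ind$, the ring isomorphism
$\alpha_1\colon\Z[W]\to\Z[W']$ preserves the augmentation. By Glauberman's
class sum correspondence \cite[Chap.~14]{Pass}, such an isomorphism maps the
sums of conjugacy classes bijectively to the sums of conjugacy classes. The
resulting bijection of classes preserves their sizes and their
multiplication constants. As $\alpha_1(\Omega)=\Omega'$, it also matches the
classes of reflections. It remains to show that these data determine $(W,S)$.

Let $C\neq D$ be classes of reflections. If they belong to different
irreducible components, then all coefficients in the product of their class
sums are at most $1$. If they belong to the same component, then there are
generators $s\in C$, $t\in D$ with $m_{st}\geq4$. Put $z=st$. Then
$z=(zsz^{-1})(ztz^{-1})$ and $zsz^{-1}=z^2s\neq s$, so $z$ has coefficient at
least $2$ in that product. Thus the data determine, for each irreducible
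component $W_i$, the sum $\Omega_i$ of its reflections.

An element $w$ lies in $W_i$ if and only if it occurs in some power
$\Omega_i^k$. The least such $k$ is its reflection length $l_T(w)$. This is
the codimension of the fixed space of $w$ in the reflection representation
\cite[Lemma~2]{Car}. So the data determine the polynomial
\[ \sum_{w\in W_i}X^{l_T(w)}=\prod_j(1+e_jX),\]
where the $e_j$ are the exponents of $W_i$; this is the formula of Shephard
and Todd \cite{ST}. An irreducible finite Coxeter system is determined by its
exponents, as one sees from the table in \cite[3.7]{Hum}.
\end{proof}

\begin{thm} \label{thmaff}
If $(W,S)$ is irreducible of affine type and $H\cong H'$, then
$(W,S)\cong(W',S')$.
\end{thm}

\begin{proof} Let $|S|=n+1$, and let $e_1,\ldots,e_n$ be the exponents of the
underlying finite Weyl group. By Bott's formula \cite{Bott},
\[ P(X)=\prod_{j=1}^n\frac{1-X^{e_j+1}}{(1-X)(1-X^{e_j})}.\]
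By Theorem~\ref{thmgrowth}, we have $P'=P$ and $|S'|=n+1$. So $W'$ has
polynomial growth. An irreducible Coxeter group which is neither finite nor
affine contains a non-abelian free subgroup \cite{Harpe}. Hence every
component of $W'$ is finite or affine.

An affine component with $k+1$ generators contributes a pole of order $k$ at
$X=1$ to $P'$, and a finite component contributes no pole. The total order is
$n\geq1$ and there are $n+1$ generators. Therefore $W'$ is irreducible and
affine.

Let $\mu(j)$ be the multiplicity of $j$ as an exponent, with $\mu(0)=0$. Then
\[ (1-X)^nP(X)=\prod_{j\geq1}(1-X^j)^{\mu(j-1)-\mu(j)}.\]
The polynomials $1-X^j$ are multiplicatively independent, so $P$ determines
$\mu$. The exponents determine the type, except that they do not separate
$\widetilde B_n$ from $\widetilde C_n$ ($n\geq3$). These two types have two
and three classes of generators, respectively, and so they are separated by
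Proposition~\ref{propretr}.
\end{proof}

\begin{rem} \label{remweights} Equal parameters enter through
Proposition~\ref{propquad}, whose analogue for other weights is false. In
type $A_1$ with weight $1$, the element
\[ h=(v^2-1+v^{-2})(T_s+v^{-1})-v^{-3}\]
satisfies $(h-v^3)(h+v^{-3})=0$, but $\tau(h)$ is neither $0$ nor
$v^3-v^{-3}$. We do not know whether the results of Sections~3--6 on
isomorphisms extend to weighted Coxeter systems.
\end{rem}

\end{document}
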